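\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand\coT{T^*}
\newcommand\g{\mathfrak{g}}
\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\LL{\mathbb{L}}
\newcommand\TT{\mathbb{T}}
\newcommand\pt{\mathit{pt}}
\newcommand\red{_{\mathit{red}}}
\newcommand\Crit{\mathit{Crit}}
\newcommand\fib{\operatorname{fib}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\fp[1]{\underset{#1}{\times}}

\title{Shifted symplectic reduction of derived critical loci\\ via Lagrange multipliers}
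\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Anel and Calaque: the derived critical locus of a function on a quotient stack $M/G$ is a shifted symplectic reduction of its derived critical locus on $M$.
The proof covers closed $1$-forms of any degree on derived Artin stacks, and uses no lagrangian correspondences.
Both equivalences in the theorem are cases of the Lagrange multiplier rule, which we obtain from one cartesian square of cotangent complexes.
The non-degeneracy of the moment map is then deduced from the rule.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Anel and Calaque \cite{AC} showed that taking derived critical loci commutes with symplectic reduction, in the shifted symplectic geometry of \cite{PTVV}.
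The purpose of this paper is to derive their theorem directly from the definitions.

\subsection*{Motivation: the moment map as a multiplier}

Let $p:X\to B$ be a submersion of manifolds, $P\subset B$ a submanifold, and $S$ a function on $X$.
Lagrange's rule says that a point $x\in p^{-1}(P)$ is critical for the restriction of $S$ exactly when $dS_x=p^*\xi$ for some covector $\xi$ conormal to $P$, the \textit{multiplier}.

Apply this formally to $p:M/G\to BG$, where multipliers live in $\g^*[-1]$.
For $P=\pt$, the constrained space is $M$ and the multiplier is free.
For $P=BG$, the constrained space is $M/G$ and the multiplier must vanish.
So a critical point on $M$ determines an element of $\g^*[-1]$, and the critical points on $M/G$ are obtained by setting this element to zero and dividing by $G$.
These are the two steps of symplectic reduction.
We shall see that this reasoning becomes a proof once the rule is stated with its $2$-forms.

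\subsection*{Main result}

Let $\alpha$ be a closed $1$-form of degree $n$ on a derived Artin stack $X$.
Its derived zero locus $Z(\alpha)$ is $(n-1)$-shifted symplectic.
Given $p:X\to B$, the solutions $(x,\xi)$ of $\alpha_x=p^*\xi$ form a stack $Z_p(\alpha)$, with an isotropic morphism to $\coT[n]B$.
The following is the general form \cite[Theorem 3.10]{AC} of \cite[Theorem A]{AC}.

\begin{ThmA}[Anel--Calaque; see Section \ref{ssec-proof}]\label{thm:A}
Let an algebraic group $G$ act on a derived Artin stack $M$, and let $p:M/G\to BG$ be the projection.
Let $\alpha$ be a closed $1$-form of degree $n\in\mathbb Z$ on $M/G$, with pullback $\beta$ to $M$.
Then $Z_p(\alpha)\to\coT[n]BG$ is lagrangian, and
\[
Z_p(\alpha)\fp{\coT[n]BG}\g^*[n-1]\simeq Z(\beta)\,,
\qquad\qquad
Z_p(\alpha)\fp{\coT[n]BG}BG\simeq Z(\alpha)
\]
as $(n-1)$-shifted symplectic stacks.
Thus $Z(\beta)$ has a $G$-action with a shifted moment map $Z(\beta)\to\g^*[n-1]$, and $Z(\beta)\red\simeq Z(\alpha)$.
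\end{ThmA}

If an invariant function $S:M\to\mathbb A^1$ induces $S\red:M/G\to\mathbb A^1$, the choice $n=0$, $\alpha=d_{dR}S\red$ gives $\Crit(S)\red\simeq\Crit(S\red)$.

\medskip

There are two proofs in \cite{AC}.
The first pushes and pulls lagrangians between shifted cotangent stacks.
It needs to know that a morphism of stacks induces a lagrangian correspondence and that such correspondences compose.
It then uses three compatibilities: with graphs, with composition, and with base change \cite[Lemma 1.15, Lemma 3.3, Proposition 3.5]{AC}.
Calaque--Safronov \cite{CS} have since organized this functoriality into a functor on the $\infty$-category of spans.
The second proof shows that reduction commutes with lagrangian intersections, and combines this with the reduction of cotangent stacks; Grataloup \cite{Gra} follows this route for more general symmetries.
Benini--Safronov--Schenkel \cite{BSS} treat functions on a smooth affine $M$, also starting from the reduction of cotangent stacks \cite{Saf17}.
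Park \cite{Park} recovers \cite[Theorem A]{AC} by constructing a pushforward between categories of symplectic fibrations with locked forms.

\medskip

We need none of these constructions.
Our proof consists of two formulas, each read off from one diagram.
\begin{itemize}
\item The multiplier rule (Proposition \ref{prop-rule}): intersecting $Z_p(\alpha)$ with the conormal stack of $P\to B$ gives the zero locus of $\alpha$ on $X\times_BP$, with its closed $2$-form.
The two equivalences of Theorem \ref{thm:A} are the cases $P=\pt$ and $P=BG$.
\item The kernel of the $2$-form on an intersection of two isotropic morphisms is the direct sum of their failures to be lagrangian (Lemma \ref{lem-kernel}).
Since $Z(\beta)$ is symplectic and covers $Z_p(\alpha)$, the first equivalence forces $Z_p(\alpha)$ to be lagrangian.
\end{itemize}
The only symplectic result that we quote is the one needed to state the theorem, namely that shifted cotangent stacks are symplectic, with lagrangian graphs and conormals \cite{Cal17}.

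\medskip

Both formulas have antecedents.
The rule can be deduced from \cite[Corollary 3.6]{AC}, which rests on the same square of cotangent complexes, and its case $\alpha=0$ is in \cite{Cal17}.
The view of $\g^*[-1]$ as a space of multipliers is taken from \cite[Example 3.8 and Remark 3.9]{AC}.
See also \cite{BCS} for relative critical loci, and \cite{KP} for another shifted multiplier method.
The lemma is the argument of \cite[Theorem 2.9]{PTVV}, used in the converse direction; a related converse appears in Park's comparison of exact lagrangians with symplectic fibrations \cite[\S3.1]{Park}.
What we contribute is the shorter route: the rule is checked directly, before anything is known to be non-degenerate, and the whole theorem is deduced from it.

\subsection*{Description of the paper}

Section \ref{section1} contains the definitions, written in terms of functors of points.

\medskip

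Section \ref{section2} proves the two formulas.

\medskip

Section \ref{section3} deduces Theorem \ref{thm:A}, and adds a complement on the relative version.
The general theorem on lagrangian intersections \cite[Theorem C]{AC} is neither used nor reproved.

\medskip

Section \ref{section4} illustrates the rule with anti-fields and with subgroups.

%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%

\section{Forms and covectors}\label{section1}

We work over a field $k$ of characteristic zero.
Stacks are derived, and limits and commutative diagrams are meant in the $\infty$-categorical sense.
Artin stacks are locally of finite presentation, so their cotangent complexes are perfect.
We fix $n\in\mathbb Z$.

\subsection{Isotropic morphisms and their intersections}\label{ssec-isotropic}

We follow \cite{PTVV}.
Let $\cA:=\cA^{2,cl}(n)$ be the stack of closed $2$-forms of degree $n$, pointed by $0$, so that $\Omega\cA\simeq\cA^{2,cl}(n-1)$.
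The de~Rham differential is a pointed map $d_{dR}:\cA^1(n)\to\cA$ from the stack of $1$-forms of degree $n$, and it is canonically null on closed $1$-forms.
Hence a closed $1$-form $\alpha$, with underlying $1$-form $\alpha_0$, provides a path
\[
\kappa_\alpha:0\rightsquigarrow d_{dR}\alpha_0
\]
whose formation commutes with pullback.

A form $\omega:Y\to\cA$ on an Artin stack is \textit{symplectic} if the induced map $\omega^\flat:\TT_Y\to\LL_Y[n]$ is an equivalence.
An \textit{isotropic structure} on a morphism of Artin stacks $L\to Y$ is a path $0\rightsquigarrow\omega_{|L}$.
It gives a null-homotopy of the composite $\TT_L\to\TT_Y\to\LL_Y[n]\to\LL_L[n]$ of complexes on $L$, that is, a lift
\[
\theta_L:\TT_L\longrightarrow\fib\big(\LL_Y[n]\to\LL_L[n]\big)=\LL_{L/Y}[n-1]\,.
\]
For $Y$ symplectic, the morphism is \textit{lagrangian} if $\theta_L$ is an equivalence.

Two isotropic morphisms $L\to Y\leftarrow L'$ define a morphism from this cospan to the cospan $\pt\to\cA\leftarrow\pt$.
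On fiber products it induces a closed $2$-form of degree $n-1$,
\begin{equation}\label{eq-form}
\omega_W:\ W=L\fp{Y}L'\longrightarrow\pt\fp{\cA}\pt=\Omega\cA\,.
\end{equation}
Intersections will always carry this form.

\subsection{Shifted cotangent stacks through their points}\label{ssec-points}

Let $U$ be a derived affine scheme, and $y:U\to Y$ a point of an Artin stack.
The pointed space of \textit{covectors at $y$} is
\[
C_Y:=\Map\big(\cO_U,y^*\LL_Y[n]\big)\,;
\]
the point $y$ will be clear from the context.
A $U$-point of $\coT[n]Y$ is a point $y$ with a covector at $y$.
The tautological $1$-form sends it to the $1$-form on $U$ obtained by applying $y^*\LL_Y\to\LL_U$ to the covector.
So the canonical closed $2$-form of $\coT[n]Y$ is given by the pointed maps
\[
\omega:\ C_Y\longrightarrow\Map\big(\cO_U,\LL_U[n]\big)=\cA^1(U,n)\xrightarrow{\ d_{dR}\ }\cA(U)\,.
\]

The complex $y^*\LL_Y$ corepresents extensions of $y$ to trivial square-zero extensions of $U$ \cite[\S1.4.1]{TV}.
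Therefore $y^*\LL_Y\to\LL_U$ is functorial in $y:U\to Y$, and fiber products of stacks under $U$ are sent to pushouts of complexes.
A pushout square of complexes is also a pullback square.
We record the outcome:
\begin{itemize}
\item[$(\star)$] \textit{$Y\mapsto C_Y$ is a contravariant functor from Artin stacks under $U$ to pointed spaces over $\cA(U)$.
It is natural in $U$, and it sends cartesian squares to cartesian squares.}
\end{itemize}

Let $p:X\to B$ and $f:P\to B$ be morphisms of Artin stacks, and let $\alpha$ be a closed $1$-form of degree $n$ on $X$.
We use three standard isotropic morphisms.
We describe each source by its fiber over a $U$-point of $X$ or of $P$.
\begin{enumerate}
\item[(a)] The \textit{graph} $X\to\coT[n]X$ of $\alpha$ picks out the value $a\in C_X$ of $\alpha_0$ at $x:U\to X$.
Its isotropic structure is the path $\kappa:=x^*\kappa_\alpha$ from $0$ to $\omega(a)$.
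For the zero section, this is the path witnessing that $\omega$ is pointed.
The \textit{zero locus} $Z(\alpha)$ is the intersection of the graph with the zero section, in this order.
Its fiber is $\{a\}\times_{C_X}\{0\}$.

\item[(b)] The \textit{conormal stack} $\coT_P[n]B\to\coT[n]B$ has fiber $N:=\fib(f^*:C_B\to C_P)$.
Its isotropic structure is obtained by applying $\omega:C_P\to\cA(U)$ to the null-homotopy of $N\to C_P$.

\item[(c)] The \textit{relative zero locus} $Z_p(\alpha):=X\times_{\coT[n]X}p^*\coT[n]B\to\coT[n]B$ has fiber $\{a\}\times_{C_X}C_B$.
A point of this fiber is a covector $\xi\in C_B$ with a path $\gamma:a\rightsquigarrow p^*\xi$.
The isotropic structure is $\kappa$ followed by $\omega(\gamma)$.
\end{enumerate}
Items (b) and (c) spell out the isotropic morphisms $f_\dagger(\text{zero section})$ and $p_\dagger\mathit{Graph}(\alpha)$ of \cite[Example 1.9 and Definition 3.1]{AC}.

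By \cite[\S\S2.2--2.4]{Cal17}, the shifted cotangent stack of any Artin stack is symplectic, and the morphisms (a) and (b) are lagrangian.
Hence $Z(\alpha)$ is symplectic, by \cite[Theorem 2.9]{PTVV} or by Lemma \ref{lem-kernel} below.
We do not assume that (c) is lagrangian.

\subsection{Shifted moment maps}\label{ssec-moment}

Let $G$ be an algebraic group with Lie algebra $\g$.
Then $\coT[n]BG\simeq\g^*[n-1]/G$.
The conormal stack of $\pt\to BG$ is the cotangent fiber $\g^*[n-1]$, and the conormal stack of the identity of $BG$ is the zero section.

\begin{Def}[{\cite{Cal15,Saf16}, \cite[Definition 2.3]{AC}}]\label{def-moment}
Let $G$ act on an $(n-1)$-shifted symplectic stack $Z$.
An equivariant map $\mu:Z\to\g^*[n-1]$ is made into a \textit{shifted moment map} by two pieces of data: a lagrangian structure on $Z/G\to\coT[n]BG$, and a symplectic equivalence between $Z$ and the intersection of $Z/G$ with $\g^*[n-1]$.
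The \textit{reduction} $Z\red$ is the intersection of $Z/G$ with the zero section.
\end{Def}

%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%

\section{Two formulas for intersections}\label{section2}

\subsection{The multiplier rule}\label{ssec-rule}

Consider a cartesian square of Artin stacks
\begin{equation}\label{eq-square}
\begin{tikzcd}
M \ar[r,"\overline f"] \ar[d,"\overline p"'] & X \ar[d,"p"] \\
P \ar[r,"f"'] & B\,.
\end{tikzcd}
\end{equation}
Let $\alpha$ be a closed $1$-form of degree $n$ on $X$, and put $\beta:=\overline f^*\alpha$.

\begin{Prop}[Multiplier rule]\label{prop-rule}
There is an equivalence of stacks over $M$, compatible with the closed $2$-forms of degree $n-1$,
\[
Z_p(\alpha)\fp{\coT[n]B}\coT_P[n]B\ \simeq\ Z(\beta)\,.
\]
\end{Prop}

\begin{proof}
The left-hand side $W$ maps to $X\times_BP=M$.
Fix a point $m:U\to M$.
Its images are points of $X$, $P$ and $B$, and we keep the notation $a$, $\kappa$, $N$ of Section \ref{ssec-points}.
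By $(\star)$ and the definition of $N$, we have two cartesian squares of pointed spaces over $\cA(U)$:
\begin{equation}\label{eq-rectangle}
\begin{tikzcd}
N \ar[r]\ar[d] & C_B \ar[r,"p^*"]\ar[d,"f^*"'] & C_X \ar[d,"\overline f^*"] \\
{*} \ar[r,"0"'] & C_P \ar[r,"\overline p^*"'] & C_M\,.
\end{tikzcd}
\end{equation}
The value of $\beta_0$ at $m$ is $b:=\overline f^*a$, and $m^*\kappa_\beta=\kappa$.
We obtain a diagram whose rows are cospans:
\[
\begin{tikzcd}[column sep=large]
\{a\}\times_{C_X}C_B \ar[r]\ar[d]\ar[rd,phantom,"\text{(i)}"] & C_B \ar[d,"p^*"] & N \ar[l]\ar[d,equal] \\
{*} \ar[r,"a"']\ar[d,equal] & C_X \ar[d,"\overline f^*"']\ar[rd,phantom,"\text{(ii)}"] & N \ar[l]\ar[d] \\
{*} \ar[r,"b"]\ar[d,equal]\ar[rd,phantom,"\kappa"] & C_M \ar[d,"\omega"] & {*} \ar[l,"0"]\ar[d,equal] \\
{*} \ar[r,"0"'] & \cA(U) & {*} \ar[l,"0"]
\end{tikzcd}
\]
Here (i) is the defining pullback square, (ii) is the outer rectangle of \eqref{eq-rectangle}, and the bottom right square says that $\omega$ is pointed.

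The fiber products of the first and third rows are the fibers $W_m$ and $Z(\beta)_m$ over $m$.
So the diagram induces maps
\[
W_m\longrightarrow Z(\beta)_m\longrightarrow\Omega\cA(U)\,.
\]
The first is an equivalence, because (i) and (ii) are cartesian.
The second is the form of $Z(\beta)$, by (a).

To identify the composite, paste the squares vertically.
The middle column composes to $\omega:C_B\to\cA(U)$.
The three left squares give the isotropic structure (c) of $Z_p(\alpha)$.
The three right squares give the image under $\omega$ of the null-homotopy of $N\to C_P$, since \eqref{eq-rectangle} is a diagram of pointed spaces over $\cA(U)$.
This is the isotropic structure (b) of $\coT_P[n]B$.
By \eqref{eq-form}, the composite is the form of $W$.

The diagram is natural in $m:U\to M$, so we have an equivalence $W\simeq Z(\beta)$ of stacks over $M\times\Omega\cA$.
\end{proof}

\begin{Rem}
A point of $W_m$ is a multiplier $\xi$ with paths $\gamma:a\rightsquigarrow p^*\xi$ and $\nu:f^*\xi\rightsquigarrow0$.
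The equivalence sends it to the concatenation $\overline f^*\gamma\cdot\overline p^*\nu:b\rightsquigarrow0$.
On both sides the $2$-form is the loop $\kappa\cdot\omega(\gamma)\cdot\omega(\nu)$.
\end{Rem}

\subsection{The kernel of the form on an intersection}

\begin{Lem}\label{lem-kernel}
Let $L\to Y\leftarrow L'$ be isotropic morphisms of Artin stacks, with $Y$ symplectic, and let $W=L\times_YL'$.
Then
\[
\fib(\omega_W^\flat)\ \simeq\ \fib(\theta_L)_{|W}\oplus\fib(\theta_{L'})_{|W}\,.
\]
\end{Lem}

\begin{proof}
Pull all complexes back to $W$, and consider
\[
\begin{tikzcd}
\TT_L \ar[r]\ar[d,"\theta_L"'] & \TT_Y \ar[d,"\omega^\flat"] & \TT_{L'} \ar[l]\ar[d,"\theta_{L'}"] \\
{\LL_{L/Y}[n-1]} \ar[r]\ar[d] & {\LL_Y[n]} \ar[d] & {\LL_{L'/Y}[n-1]} \ar[l]\ar[d] \\
0 \ar[r] & {\LL_W[n]} & 0 \ar[l]
\end{tikzcd}
\]
where the lower squares come from the factorizations of $\LL_Y\to\LL_W$ through $\LL_L$ and $\LL_{L'}$.
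The fiber products of the rows give maps
\[
\TT_W\xrightarrow{\ u\ }K\xrightarrow{\ v\ }\LL_W[n-1]\,.
\]
The composite is the loop formed by the two null-homotopies of $\TT_W\to\LL_W[n]$ that the isotropic structures provide.
By \eqref{eq-form}, it is $\omega_W^\flat$.

The cofibers of the lower vertical maps form the cospan $\LL_{L/Y}[n]\to\LL_{W/Y}[n]\leftarrow\LL_{L'/Y}[n]$.
Its fiber product is zero, because $\LL_{W/Y}\simeq\LL_{L/Y}\oplus\LL_{L'/Y}$.
So $v$ is an equivalence and $\fib(\omega_W^\flat)\simeq\fib(u)$.
The fibers of the upper vertical maps form the cospan $\fib(\theta_L)\to0\leftarrow\fib(\theta_{L'})$, and $\fib(u)$ is its fiber product.
\end{proof}

%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%

\section{Symplectic reduction of zero loci}\label{section3}

\subsection{Proof of Theorem \ref{thm:A}}\label{ssec-proof}

Apply Proposition \ref{prop-rule} to $p:M/G\to BG$, first with $P=\pt$ and then with $P=BG$.
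The conormal stacks are $\g^*[n-1]$ and the zero section, and the fiber products $(M/G)\times_{BG}P$ are $M$ and $M/G$.
This gives the two equivalences, with their closed $2$-forms.

Since $\g^*[n-1]=\coT[n]BG\times_{BG}\pt$, the first equivalence identifies $Z(\beta)$ with $Z_p(\alpha)\times_{BG}\pt$.
So $Z(\beta)\to Z_p(\alpha)$ is a $G$-torsor: the group $G$ acts on $Z(\beta)$, compatibly with its action on $M$, and $Z(\beta)/G\simeq Z_p(\alpha)$.
Pulling $Z_p(\alpha)\to\coT[n]BG$ back along $\pt\to BG$ gives an equivariant map $\mu:Z(\beta)\to\g^*[n-1]$.

As $Z(\beta)$ is symplectic, the first equivalence and Lemma \ref{lem-kernel} show that $\fib(\theta_{Z_p(\alpha)})$ pulls back to zero on $Z(\beta)$.
Pullback along a smooth surjection is conservative, so $Z_p(\alpha)\to\coT[n]BG$ is lagrangian.
By Definition \ref{def-moment}, the first equivalence now makes $\mu$ a shifted moment map, and the second reads $Z(\beta)\red\simeq Z(\alpha)$.
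\qed

\subsection{The relative version}

This subsection is not needed for Theorem \ref{thm:A}.
We return to an arbitrary square \eqref{eq-square}.

\begin{Prop}\label{prop-relative}
The morphism $Z_p(\alpha)\to\coT[n]B$ is lagrangian.
Its composite with the isotropic correspondence $\coT[n]B\leftarrow f^*\coT[n]B\to\coT[n]P$ is equivalent to $Z_{\overline p}(\beta)\to\coT[n]P$, compatibly with the isotropic structures.
\end{Prop}

\begin{proof}
Let $z$ be a point of $Z_p(\alpha)$ with values in a finite extension $k'$ of $k$.
Since $\LL_{k'/k}=0$, the conormal stack of the induced point $\Spec k'\to B$ is the whole cotangent fiber.
So $z$ lifts to the intersection of $Z_p(\alpha)$ with this conormal stack, which is symplectic by Proposition \ref{prop-rule}.
By Lemma \ref{lem-kernel}, the perfect complex $\fib(\theta_{Z_p(\alpha)})$ vanishes at $z$.
It thus vanishes at all closed points of an atlas, and is zero by Nakayama's lemma.

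For the second claim, take fibers over $m:U\to M$.
The right square of \eqref{eq-rectangle} and the path $\kappa$ give maps
\[
\{a\}\fp{C_X}C_B\xrightarrow{\ \sim\ }\{b\}\fp{C_M}C_P\longrightarrow\{0\}\fp{\cA(U)}C_P\,.
\]
The first two spaces are the fibers of the two stacks being compared.
Their maps to the third are their maps to $\coT[n]P$ together with their isotropic structures.
\end{proof}

\begin{Rem}
When $f$ is a quotient map $P\to P/G$, the correspondence above is the one relating $\coT[n]P$ to its reduction \cite[Remark 2.7]{AC}.
With this identification, Proposition \ref{prop-relative} is the relative statement \cite[Theorem 3.13]{AC}.
\end{Rem}

%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%

\section{Examples}\label{section4}

\subsection{Anti-fields and anti-ghosts}

Let $M=\Spec R$ be smooth, let $S\in R$ be invariant, and take $n=0$, $\alpha=d_{dR}S\red$.
Write $\rho^*:\Omega^1_R\to R\otimes\g^*$ for the transpose of the infinitesimal action.
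At a point given by a morphism of cdgas $R\to(A,\delta)$, the cotangent complex of $M/G$ is the fiber of $\rho^*:A\otimes_R\Omega^1_R\to A\otimes\g^*$, with differential $(\eta,c)\mapsto(\delta\eta,\rho^*\eta-\delta c)$.
A multiplier is a cocycle $\xi\in A^{-1}\otimes\g^*$.
A path from $a=(d_{dR}S,0)$ to $p^*\xi=(0,\xi)$ is a pair $\eta\in A^{-1}\otimes_R\Omega^1_R$, $c\in A^{-2}\otimes\g^*$ with
\[
\delta\eta=-d_{dR}S\,,\qquad\xi=\rho^*\eta-\delta c\,.
\]
If $\xi$ is free, the pair $(\xi,c)$ is a contractible choice.
Only the anti-field $\eta$ remains, and we find $\Crit(S)$ with the moment map $\eta\mapsto\rho^*\eta$.
If $\xi=0$, then $c$ is an anti-ghost with $\delta c=\rho^*\eta$.
Up to the sign of $\eta$, these are the equations for $\Crit(S\red)$ found in \cite[\S4]{BSS}.

\subsection{Subgroups}

Let $H\subset G$ be a closed subgroup with Lie algebra $\mathfrak h$, and let $\mathfrak h^\perp\subset\g^*$ be the annihilator of $\mathfrak h$.
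The conormal stack of $BH\to BG$ is $\mathfrak h^\perp[n-1]/H$, and $(M/G)\times_{BG}BH\simeq M/H$.
In the setting of Theorem \ref{thm:A}, the multiplier rule gives a symplectic equivalence
\[
Z(\beta)/G\fp{\coT[n]BG}\mathfrak h^\perp[n-1]/H\ \simeq\ Z\big(\alpha_{|M/H}\big)\,.
\]
The two equivalences of Theorem \ref{thm:A} are the extreme cases $H=1$ and $H=G$.

\end{document}
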